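\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kxs}{\mathrm{K4\times S5}}
\newcommand{\sxs}{\mathrm{S4\times S5}}
\newcommand{\ssl}{\mathrm{SSL}}
\newcommand{\ESPACE}{\mathrm{ESPACE}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\first}{\mathit{first}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\test}{\mathit{test}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\go}{\mathrm{go}}
\newcommand{\stp}{\mathrm{stop}}
\newcommand{\pal}{\mathrm{pal}}
\newcommand{\hN}{\widehat N}

\title{Tight Space Bounds for $\kxs$ and $\sxs$ and Almost Tight Bounds for the Logic of Subset Spaces, with One Variable}
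\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hertling and Krommes showed that the product logics $\kxs$ and $\sxs$ and the subset space logic $\ssl$ are $\EXPSPACE$-hard and can be decided in space $2^{O(n)}$. Their reduction has at least cubic length and needs unboundedly many propositional variables. We show that the two product logics are $\ESPACE$-complete under logspace reductions of linear length, already for formulas with one variable. So their space complexity is $2^{\Theta(n)}$. For $\ssl$ with one variable we obtain $\EXPSPACE$-completeness and the lower bound $2^{\Omega(n/\log n)}$.
\end{abstract}

\noindent{\bf Keywords:} products of modal logics, subset space logic, single-variable fragments, log-lin reductions, $\ESPACE$-completeness

\section{Introduction}

The subject of this article is the amount of space needed to decide the product logics $\kxs$ and $\sxs$ and the subset space logic $\ssl$. Recall that $\ESPACE$ is the class of languages decidable in space $2^{O(n)}$. A \emph{log-lin reduction} \cite{Sto} is a logspace reduction that increases the length at most linearly. Our main results are the following.

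\begin{theorem}\label{thm:prod}
The satisfiability problems of $\kxs$ and $\sxs$ are $\ESPACE$-complete under log-lin reduction, even for formulas with a single propositional variable.
\end{theorem}

\begin{theorem}\label{thm:ssl}
Every language in $\ESPACE$ has a logspace reduction to the satisfiability problem of $\ssl$ that maps inputs of length $n$ to formulas with a single propositional variable, with $O(n)$ different subformulas, and of length $O(n\log n)$.
\end{theorem}

\begin{corollary}\label{cor:main}
For formulas with one variable, all three satisfiability problems are $\EXPSPACE$-complete under logspace reduction. There is an $\varepsilon>0$ such that, even for these formulas, $\kxs$ and $\sxs$ cannot be decided in space $O(2^{\varepsilon n})$ and $\ssl$ cannot be decided in space $O(2^{\varepsilon n/\log n})$.
\end{corollary}

We review what was known. Marx \cite{Marx} asked for the complexity of $\sxs$, and the conjecture that both products are $\EXPSPACE$-complete is recorded in \cite[Problem 6.67]{GKWZ}. Hertling and Krommes proved it and treated $\ssl$ as well. In \cite{HK1} they decide all three logics in space $O(n\cdot2^{3k})$, where $n$ is the length of the formula and $k\le n$ is the number of its subformulas. This is the upper bound in our results. In \cite{HK2} they prove $\EXPSPACE$-hardness. For an alternating machine with time bound $2^N$ their formula has $\Theta(N)$ variables and length $\Omega(N^3)$. So the space lower bound that follows from it has an exponent of order at most $n^{1/3}$.

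Many unimodal logics remain hard with one variable \cite{Hal,CR}. Rybakov and Shkatov \cite{RS1,RS2} obtained results of this kind for products with a non-transitive factor such as $\mathrm K$. Both relations are transitive in our logics, and we know of no earlier $\EXPSPACE$ lower bound for them with a bounded number of variables.

Theorem~\ref{thm:prod} closes the gap in the exponent. The number of variables is optimal too. If constants are admitted, then $K$ can be erased from variable-free formulas in the products, which leaves a problem in $\mathrm{PSPACE}$, and in $\ssl$ every such formula is equivalent to a constant. Theorem~\ref{thm:ssl} matches the upper bound in terms of the number of subformulas. In terms of length a factor $\log n$ remains in the exponent for $\ssl$, and we do not know whether it can be removed.

The obstacle to a linear reduction is that a formula of length $O(n)$ contains only $O(n/\log n)$ different variables, whereas an address in an exponential memory has $n$ bits. We compare addresses one bit at a time and represent the position of a bit by a distance. By transitivity, a comparison that has failed cannot be restarted. We make restarts unnecessary by writing addresses as palindromes.

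Several ingredients come from earlier work. From \cite{HK2} we take the use of alternating machines, shared variables, the use of left commutativity to look up earlier data, and the device for labelling equivalence classes in $\ssl$. A next-time operator is simulated with the help of the $\mathrm{S5}$ dimension, over linear orders, in \cite{HKKWZ}. Iterating such an operator to compare consecutive configurations is classical \cite{SC}. Eliminating variables by attaching recognizable frames is the method of \cite{Hal,CR,RS1,RS2}.

Section~\ref{sec:prelim} states a more general theorem, which covers further logics. Section~\ref{sec:prep} turns alternating computations into trees of short rows. Section~\ref{sec:lin}, the main part, describes these trees by a formula of linear length. Section~\ref{sec:second} gives a second description that is suitable for $\ssl$. In Section~\ref{sec:one} we pass to one variable.

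\section{Notations and Preliminaries}\label{sec:prelim}

We use the syntax of \cite{HK1}. Formulas are strings built with $\neg,\wedge,K,\Box$ from variables with binary indices. The symbols $\vee$, $\to$, $L=\neg K\neg$ and $\Diamond=\neg\Box\neg$ are abbreviations in which each argument occurs once. Implication binds most weakly.

A \emph{model} consists of a nonempty set $W$, a transitive relation $R$ interpreting $\Box$, an equivalence relation interpreting $K$, and a valuation. We say that $x$ \emph{sees} $y$ if $xRy$. The equivalence classes are called \emph{clouds}. We write $C\leadsto D$ if some point of the cloud $C$ sees some point of the cloud $D$. The model is
\begin{itemize}
\item \emph{left commutative} if, whenever $C\leadsto D$, every point of $D$ is seen by a point of $C$;
\item \emph{right commutative} if, whenever $C\leadsto D$, every point of $C$ sees a point of $D$.
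\end{itemize}
In either case $\leadsto$ is transitive. Put $G\chi:=K(\chi\wedge\Box K\chi)$. If $G\chi$ holds in a cloud $C$ of such a model, then $\chi$ holds everywhere in the submodel generated by $C$. This submodel has the same commutativity property, and we shall tacitly pass to it.

The \emph{product} of a transitive frame $(V,R)$ with a nonempty set $T$ has the points $V\times T$ and the clouds $\{v\}\times T$. The point $(v,x)$ sees $(v',x')$ iff $vRv'$ and $x=x'$. Products have both commutativity properties. A formula is $\kxs$-satisfiable iff it is satisfiable in a product, and $\sxs$-satisfiable iff it is satisfiable in a reflexive product. It is $\ssl$-satisfiable iff it has a \emph{cross axiom model} \cite{DMP}. This is a reflexive, left commutative model in which $xRy$ implies that $x$ and $y$ satisfy the same variables.

We shall prove the following theorem. Throughout, $n=|w|$.

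\begin{theorem}\label{thm:general}
For every language $\Lambda\in\ESPACE$ there are logspace computable functions $f,g,g'$, whose values are formulas in one variable, with the following properties.
\begin{enumerate}
\item The formula $f(w)$ has length $O(n)$. The formulas $g(w)$ and $g'(w)$ have $O(n)$ different subformulas and length $O(n\log n)$.
\item If $w\in\Lambda$, then $g(w)$ has a finite cross axiom model. Each of $f(w)$ and $g'(w)$ is then satisfiable in a finite product over a partial order and in a finite product over a strict partial order.
\item If $w\notin\Lambda$, then none of the three formulas has a left commutative model, and neither $g(w)$ nor $g'(w)$ has a right commutative model.
\end{enumerate}
\end{theorem}

Thus $f$ also shows that $\mathrm{Grz\times S5}$ and $\mathrm{GL\times S5}$ with one variable are $\ESPACE$-hard under log-lin reduction, as is every logic between $\kxs$ and one of these two. The function $g'$ shows $\EXPSPACE$-hardness, with one variable, of the semiproducts of $\mathrm{K4}$, $\mathrm{S4}$, $\mathrm{Grz}$ and $\mathrm{GL}$ with $\mathrm{S5}$. These are the versions with expanding domains \cite{ShSh}. Their frames are right commutative and include the products.

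\section{Preparations for the Reductions}\label{sec:prep}

\subsection{Shared Variables and Steps}

A \emph{cloud formula} is a Boolean combination of formulas beginning with $K$. Its truth value is constant on each cloud. A \emph{shared variable} is a cloud formula $LA$, where the propositional variable $A$ is used for nothing else.

For formulas $a,b$ we define two operators:
\[ [a,b]\chi:=K(a\to\Box(b\to\chi)),\qquad \{a,b\}\chi:=K(a\to\Diamond(b\wedge\chi)). \]
There is an \emph{$[a,b]$-edge} from $C$ to $D$ if some $a$-point of $C$ sees some $b$-point of $D$. For a cloud formula $\chi$, the formula $[a,b]^k\chi$ holds in $C$ iff $\chi$ holds at the end of every path of $k$ such edges from $C$.

We reserve two variables $s$ and $t$ (source and target) and put $N:=[s,t]$ and $\hN:=\neg N\neg$. An $N$-edge is called a \emph{step}. Every step is also an edge for each operator of the form $[s\vee a,t]$ or $[s\vee a,t\vee b]$.

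\begin{lemma}\label{lem:steps}
Let $t\to Ls$ hold everywhere in a model, let $E=\{s\vee a,t\}$, and let $\chi$ be a cloud formula. If $C_0\models Ls\wedge E^k\chi$, then there is a path of steps $C_0,\ldots,C_k$ with $C_j\models E^{k-j}\chi$ for all $j\le k$.
\end{lemma}

\begin{proof}
If $k>0$, an $s$-point of $C_0$ sees a point satisfying $t\wedge E^{k-1}\chi$. The cloud $C_1$ of that point satisfies $Ls$, and we continue by induction.
\end{proof}

\subsection{Binary Counters and Palindromes}

Fix $m\ge1$. For $0\le i<2^m$ and a bit $\beta$, let $\pal(i,\beta)$ consist of the $m$ binary digits of $i$, most significant first, then $\beta$, and then the digits of $i$ in reverse order. Positions in words are counted from $0$.

\begin{lemma}\label{lem:pal}
Let $0\le i_0\le\dots\le i_{2m}<2^m$ and $0\le a<2^m$. If $\pal(i_j,0)$ and $\pal(a,0)$ agree in position $j$ for every $j\ne m$, then $i_m=a$.
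\end{lemma}

\begin{proof}
Let $[i]_j$ be the number formed by the first $j$ digits of $i$. We show $[i_j]_j\ge[a]_j$ for $j\le m$. This is trivial for $j=0$. If it holds for some $j<m$, then appending the common next digit gives $[i_j]_{j+1}\ge[a]_{j+1}$, and $i_{j+1}\ge i_j$ completes the induction step. Hence $i_m\ge a$. In the same way the second halves give $[i_{2m-j}]_j\le[a]_j$ for $j\le m$. Hence $i_m\le a$.
\end{proof}

\subsection{Alternating Turing Machines and Row Systems}

\begin{definition}
A \emph{row system} consists of
\begin{itemize}
\item a finite alphabet $\Gamma$, partitioned into letters of the eight \emph{kinds} $0$, $1$, $\sharp$, $\bar0$, $\bar1$, $\circ$, $\go$, $\stp$, each of which occurs;
\item a deterministic finite automaton over $\Gamma\times\Gamma$ with state set $Z$, transition function $\delta$, set of accepting states $F$, and two initial states $z_0,z_1$.
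\end{itemize}
For words $r,r'$ of equal length and $\nu\in\{0,1\}$ we write $r\vdash_\nu r'$ if the automaton, started in $z_\nu$, accepts $(r_0,r'_0)(r_1,r'_1)\cdots$. A \emph{row of shape $(h,\ell)$}, where $h\ge1$ and $\ell\ge2h+2$, is a word whose sequence of kinds lies in
\[ \{0,1\}^h\;\sharp\;\{\bar0,\bar1\}^h\;\circ^{\ell-2h-2}\;\{\go,\stp\}. \]
Its positions are called \emph{columns}. Its \emph{key} is the binary word formed by the kinds in columns $0,\ldots,h-1$. Its \emph{query} is the binary word $b_0\cdots b_{h-1}$ such that column $2h-j$ has kind $\bar b_j$.
\end{definition}

In a rooted tree, $v<v'$ means that $v$ is a proper ancestor of $v'$.

\begin{definition}
An \emph{accepting tree} for a row $r$ is a finite tree labelled with rows of one shape, with $r$ at the root. A node whose row ends in kind $\stp$ is a leaf. A node whose row ends in kind $\go$ has two children, labelled with a $\vdash_0$-successor and a $\vdash_1$-successor of that row. The tree is
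\begin{itemize}
\item \emph{consistent} if there are no nodes $v<v'$ such that the key of $v$ equals the query of $v'$;
\item \emph{strongly consistent} if there are no nodes $v_0\le\dots\le v_{h-1}\le v'$ such that, for every $j<h$, the key of $v_j$ and the query of $v'$ agree in position $j$.
\end{itemize}
\end{definition}

In a strongly consistent tree the key of $v$ differs from the query of $v'$ whenever $v\le v'$.

\begin{proposition}\label{prop:rows}
For every $\Lambda\in\ESPACE$ there are a row system and a logspace computable function that maps each input $w$ to a row $r^w$ of length $O(n)$ such that:
\begin{enumerate}
\item Every sequence of $\vdash_0$- and $\vdash_1$-moves from $r^w$ is finite and consists of rows of the same shape as $r^w$.
\item If $w\in\Lambda$, then $r^w$ has a strongly consistent accepting tree.
\item If $r^w$ has a consistent accepting tree, then $w\in\Lambda$.
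\end{enumerate}
\end{proposition}

\begin{proof}
A language decidable in space $S(n)\ge n$ is accepted by an alternating Turing machine in time $O(S(n)^2)$ \cite{CKS}. Passing to one tape costs another squaring. So there are an alternating machine $M$ for $\Lambda$ with a single one-way infinite tape and an integer $c\ge1$ such that, with $e:=c(n+1)$, every computation on $w$ has at most $2^e$ configurations and stays within the first $2^e$ cells. We may assume that every non-halting configuration has two transitions, numbered $0$ and $1$, which may coincide.

Encode the content of a cell, together with the state if the cell is scanned, by $2^d$ bits, where $d$ is a constant. An unscanned blank is encoded by zeros. A configuration then has $\Delta:=2^{e+d}$ bits. A computation has at most $2^m$ bits, where $m:=2e+d$. Put $h:=2m+1$.

\emph{The rows.} A row at depth $i<2^m$ writes a bit $\beta_i$ and makes a guess $\beta_i'$ about the bit written $\Delta$ rows earlier. Its key and its query are
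\[ \pal(i,\beta_i)\qquad\text{and}\qquad \pal\bigl((i-\Delta)\bmod 2^m,\;1-\beta'_i\bigr). \]
The part of kind $\circ$ has three fields:
\begin{itemize}
\item a counter of $e+d$ bits holding $i\bmod\Delta$;
\item an input field of $2^d(n+1)$ bits, which at depth $0$ holds the code of the first $n+1$ cells of the initial configuration, and which every move shifts left by one place, appending a zero;
\item one letter holding the state of a finite control.
\end{itemize}
Each letter also carries the name of its field, where the three parts of each palindrome count as separate fields. Moves preserve these names. A row with $i=2^m-1$ has no successor. This ensures the first assertion.

The rows at depths $k\Delta,\ldots,(k+1)\Delta-1$ form a \emph{sweep}. Its first and last rows are recognized by the counter consisting of zeros or of ones. In every sweep the control notes the state and the scanned symbol that occur in the written bits. In the first sweep $\beta_i$ must be the leftmost bit of the input field, and $\beta'_i=0$.

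On entering a later sweep, the control selects a transition for the state and symbol noted in the previous sweep. For a universal state, $\vdash_\nu$ must select transition $\nu$. For an existential state either may be selected. There is no other difference between $\vdash_0$ and $\vdash_1$. During this sweep $\beta_i$ and $\beta'_i$ are chosen freely. The control feeds them to a finite automaton, which checks that the written bits encode the result of applying the selected transition to the configuration encoded by the guessed bits. The last row of the sweep is permitted only if this check succeeds.

No sweep may be completed with a rejecting configuration. The last row of a sweep ends in $\stp$ if the written configuration is in the accepting state. All other rows end in $\go$.

A move consists of finitely many increments of binary fields (written in either direction), one shift, tests for fields consisting of zeros or of ones, and a condition on a bounded number of letters. A finite automaton that reads the two rows in parallel can check each of these. So we have a row system that is independent of $w$. The row $r^w$ at depth $0$ consists of the code of the input and a bounded number of blocks of equal letters, whose lengths are linear in $n$. It can be written in logarithmic space.

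\emph{Second assertion.} Let $w\in\Lambda$. Follow an accepting strategy of $M$, write the correct configurations, and guess $\beta'_i=\beta_{i-\Delta}$ for $i\ge\Delta$. This gives an accepting tree. Suppose that $v_0\le\dots\le v_{2m}\le v'$ violate strong consistency, and let $i$ be the depth of $v'$. By Lemma~\ref{lem:pal}, the depth of $v_m$ is $(i-\Delta)\bmod2^m$. It is at most $i$, and $\Delta<2^m$. So $i\ge\Delta$, and this depth is $i-\Delta$. Agreement in position $m$ now says that $\beta_{i-\Delta}=1-\beta_i'$, a contradiction.

\emph{Third assertion.} In a consistent accepting tree consider a node at depth $i\ge\Delta$. Its query agrees outside position $m$ with the key of its ancestor at depth $i-\Delta$. Hence they differ in position $m$, that is, $\beta'_i=\beta_{i-\Delta}$. So the sweeps along every branch spell out a computation of $M$ on $w$ that ends in the accepting state. After a universal configuration both transitions occur in the tree. By induction from the leaves, $M$ accepts from every configuration written in the tree, and thus accepts $w$.
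\end{proof}

From now on we fix $\Lambda$ and this row system. The shape of $r^w$ is denoted by $(h,\ell)$.

\section{A Reduction of Linear Length}\label{sec:lin}

In this section we define a formula $\Phi_w$ of length $O(n)$ whose set of variables does not depend on $w$. We construct models of it for $w\in\Lambda$. Then we show that every left commutative model of it yields a consistent accepting tree.

\subsection{Construction of the Formula}

Each letter of a row will occupy one cloud. In front of the first row there will be a \emph{preamble} of $h$ clouds. We use the following shared variables:
\begin{itemize}
\item $\alpha_\gamma$, for $\gamma\in\Gamma$, giving the current letter;
\item $\omega_\gamma$, for $\gamma\in\Gamma$, giving the letter $\ell$ steps earlier;
\item $\zeta_z$, for $z\in Z$, giving the state of the automaton;
\item $\first$, indicating column $0$.
\end{itemize}
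For a kind $x$ let $\kappa_x$ be the disjunction of the $\alpha_\gamma$ with $\gamma$ of kind $x$. Put $\mk:=\kappa_{\bar0}\vee\kappa_{\bar1}$. The only further variables are $s,t,q,p$. We define
\[ \Phi_w:=\mathit{start}\wedge\mathit{commit}\wedge G(\mathit{rows}\wedge\mathit{memory}). \]

With $r^w=r_0\cdots r_{\ell-1}$ and the operator $S\chi:=\kappa_\circ\wedge\hN\chi$, let
\[ \mathit{start}:=S^h\bigl(\first\wedge\alpha_{r_0}\wedge N(\alpha_{r_1}\wedge N(\cdots\wedge N\alpha_{r_{\ell-1}}))\bigr). \]
The formula $\mathit{rows}$ is the conjunction of the following formulas, for all $\gamma,\gamma'\in\Gamma$, $z\in Z$ and $\nu\in\{0,1\}$. Here $z':=\delta(z,(\gamma,\gamma'))$.
\begin{align}
&t\to Ls\wedge\textstyle\bigvee_{\eta\in\Gamma}\alpha_\eta, \tag{R1}\\
&\first\to\hN^{h+1}Ls\wedge N^{h+1}\hN^{\ell-h-2}Ls, \tag{R2}\\
&\alpha_\gamma\to N^\ell\omega_\gamma, \tag{R3}\\
&\kappa_\go\to\hN(\first\wedge\zeta_{z_\nu}), \tag{R4}\\
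&\zeta_z\wedge\omega_\gamma\wedge\alpha_{\gamma'}\to N\zeta_{z'}\quad\text{if $\gamma$ is not of kind $\go$}, \tag{R5}\\
&\neg(\zeta_z\wedge\omega_\gamma\wedge\alpha_{\gamma'})\quad\text{if $\gamma$ is of kind $\go$ and $z'\notin F$}. \tag{R6}
\end{align}

The other two parts enforce consistency. Put $p_1:=\Diamond q\wedge p$ and $p_0:=\Diamond q\wedge\neg p$. For $\beta\in\{0,1\}$ define the operators
\[ E:=\{s\vee p_1,\,t\},\quad U_\beta:=[s\vee(p_0\wedge\kappa_\beta),\,t],\quad P_\beta:=[s\vee(p_\beta\wedge\kappa_\circ),\,t\vee q]. \]
Let
\[ \mathit{commit}:=P_0^h\neg\kappa_{\bar1}\wedge P_1^h\neg\kappa_{\bar0}, \]
and let $\mathit{memory}$ be the conjunction of
\begin{align}
&\kappa_\sharp\to NL\bigl(q\wedge\Diamond(t\wedge\mk)\bigr), \tag{M1}\\
&\first\to E^{h+1}\mk\wedge U_0^h\neg\kappa_{\bar0}\wedge U_1^h\neg\kappa_{\bar1}, \tag{M2}\\
&\first\to\neg p_1. \tag{M3}
\end{align}

Here is the idea. Say that a point has a \emph{$j$-pointer} if it sees a $t$-point from whose cloud some path of $h-1-j$ steps leads to a cloud satisfying $\mk$. By (M1), every query $b_0\cdots b_{h-1}$ comes with a $q$-point that has an $(h-1)$-pointer. This point has predecessors in all earlier clouds. In the preamble, $\mathit{commit}$ forces all their $j$-pointers to lead to kind $\bar b_j$. If a predecessor in column $j$ has a $j$-pointer and the key bit there is $b_j$, then $U_{b_j}$ excludes $\neg p$, and $E$ demands a $(j-1)$-pointer. So the pointer advances with each matching bit, and (M3) forbids a complete match. The index $j$ is never written down. It is determined by the number of operators that remain in the iteration after $j$ steps.

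\subsection{Length and LOGSPACE Computability}\label{sub:length}

Each of $S,N,\hN,E,U_\beta,P_\beta$ puts a fixed string in front of its argument and a fixed string behind it. The formula $\Phi_w$ consists of a fixed frame, a fixed number of iterations of these operators with exponents at most $\ell$, and the nested description of $r^w$. The operator $G$, which duplicates its argument, is applied only once. Hence $|\Phi_w|=O(\ell)=O(n)$. To print $\Phi_w$ one needs the letters of $r^w$ and a fixed number of counters up to $\ell$. So logarithmic space suffices.

\subsection{Construction of a Model}\label{sub:model}

Later we shall add points to the model. Therefore we specify only the part that matters.

\begin{definition}
A \emph{scheme} for a formula consists of a finite rooted tree $V$, a finite nonempty set $T$ of \emph{threads}, and a valuation on $V\times T$ of the variables of the formula. A model \emph{carries} the scheme if it contains $V\times T$ and the following conditions hold.
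\begin{enumerate}
\item[(C1)] The points $(v,x)$ and $(v',x')$ lie in the same cloud iff $v=v'$.
\item[(C2)] If these points are different, then the first sees the second iff $x=x'$ and $v<v'$.
\item[(C3)] A point outside $V\times T$ sees no point of $V\times T$. If its cloud meets $V\times T$, then it is also seen by no point of $V\times T$.
\item[(C4)] On $V\times T$ the variables of the scheme have the given values. Those different from $p$ are false at all other points.
\end{enumerate}
The scheme is \emph{convex} if every variable other than $p$ that is true at $(v,x)$ and $(v'',x)$ is also true at $(v',x)$ whenever $v<v'<v''$.
\end{definition}

Points may or may not see themselves. We identify a node $v$ with the cloud containing $\{v\}\times T$.

\begin{proposition}\label{prop:model}
If $w\in\Lambda$, then there is a convex scheme such that $\Phi_w$ holds at the root in every model carrying it.
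\end{proposition}

\begin{proof}
\emph{The tree.} Take a strongly consistent accepting tree for $r^w$. Replace each node by a path of $\ell$ nodes labelled with the letters of its row, and join the last node of this path to the first nodes of the rows of the children. In front of the root row put a path $H_0,\ldots,H_{h-1}$ with letters of kind $\circ$. We call the resulting tree the \emph{trunk}, and all its edges \emph{step edges}.

To each trunk node $v$ attach, for each $j<h$ and each bit $\beta$, a \emph{side path} $\Pi(v,j,\beta)$ of $h-j$ new nodes. Its last node has a letter of kind $\bar\beta$, and the others have letters of kind $\circ$. Its $h-1-j$ inner edges are step edges. The edge from $v$ to its first node is not a step edge. This completes the tree $V$.

\emph{The threads.} Variables are false except where we say otherwise. For each $v\in V$ there is a thread $x_v$. We make $s$ true at $(v,x_v)$, and $t$ true at $(v',x_v)$ for each step edge from $v$ to $v'$. A shared variable $LA$ is made true in $v$ by making $A$ true at $(v,x_v)$. We do this
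\begin{itemize}
\item for $\alpha_\gamma$ if $v$ has the letter $\gamma$;
\item for $\omega_\gamma$ if $v$ is reached by $\ell$ step edges from a node with the letter $\gamma$;
\item for $\zeta_z$ if $v$ lies in a row other than the root row, and the automaton that checks the move to this row is in state $z$ just before it reads the column of $v$;
\item for $\first$ if $v$ is in column $0$.
\end{itemize}

For each node $u$ in column $h+1$ there is a further thread $y_u$. Let $b_0\cdots b_{h-1}$ be the query of its row. Call a node $v$ in a column $j<h$ \emph{$u$-good} if there are nodes
\[ v=v_j<v_{j+1}<\dots<v_{h-1}<u \]
such that each $v_k$ is in column $k$ and has kind $b_k$. By strong consistency, no node in column $0$ is $u$-good. On the thread $y_u$ we make
\begin{itemize}
\item $q$ true at $u$;
\item $p$ true at the nodes $H_j$ with $b_j=1$ and at the $u$-good nodes;
\item $t$ true at the first node of $\Pi(u,h-1,b_{h-1})$ and, for every $u$-good node $v$ in column $j$, at the first node of $\Pi(v,j-1,b_{j-1})$.
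\end{itemize}
Thus every $t$-point of $y_u$ begins a side path of the form $\Pi(v',j',b_{j'})$. On each thread, each variable other than $p$ is true on a set of pairwise incomparable nodes. So the scheme is convex.

\emph{Verification.} Consider a model carrying the scheme. In a cloud that does not meet $V\times T$, the variable $t$ and all shared variables are false, so $\mathit{rows}$ and $\mathit{memory}$ hold there. The steps of the model are exactly the step edges. Therefore $\mathit{start}$ holds at the root, and (R1)--(R6) hold everywhere, by the choice of the shared variables.

By (C2) and (C3), $\Diamond q$ holds at all points $(v,y_u)$ with $v<u$, possibly at the points $(u,y_u)$, and nowhere else. In particular it fails on the side paths. The point $(u,y_u)$ is a witness for (M1). Formula (M3) holds because no node in column $0$ is $u$-good. Three iterations remain to be checked.

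\emph{The operator $E$.} On a side path only the $s$-points satisfy $s\vee p_1$. So a node that is $k$ steps before the end of a side path satisfies $E^k\mk$. We show by downward induction that every node $v$ in a column $j\le h+1$ satisfies $E^{h+1-j}\mk$. Column $h+1$ satisfies $\mk$. For $j\le h$, the $s$-point of $v$ sees a $t$-point in column $j+1$, where $E^{h-j}\mk$ holds by induction. A $p_1$-point of $v$ has the form $(v,y_u)$ with $v$ being $u$-good. It sees a $t$-point at the first node of $\Pi(v,j-1,b_{j-1})$, and this node satisfies $E^{h-j}\mk$ as well.

\emph{The operator $U_\beta$.} Consider a path of $h$ edges for $U_\beta$ from a node in column $0$. We must show that it does not end in kind $\bar\beta$. If all its edges are steps, it ends in kind $\sharp$.

Otherwise its first other edge leaves a node $v$ in a column $j<h$ along a thread $y_u$. Then $v<u$, the node $v$ has kind $\beta$, and $v$ is not $u$-good. The edge enters a side path $\Pi(v',j',b_{j'})$ with $v\le v'$, and the remaining $h-1-j$ edges are steps in this side path. Suppose that the path ends in kind $\bar\beta$. Then $j'=j$ and $b_j=\beta$. By the definition of the $t$-points of $y_u$, either $j=h-1$, or $v'$ is a $u$-good node in column $j+1$. In both cases $v$ is $u$-good, a contradiction. This finishes the proof of (M2).

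\emph{The operator $P_\beta$.} Consider a path of $h$ edges for $P_\beta$ from $H_0$. If all its edges are steps, it ends in kind $0$ or $1$. Otherwise its first other edge leaves some $H_j$ along a thread $y_u$ whose query has $b_j=\beta$. It leads to $u$ or to the first node of a side path $\Pi(v',j',b_{j'})$. The remaining $h-1-j$ edges are steps, because $\kappa_\circ$ fails in the columns $h+1,\ldots,2h$ and $\Diamond q$ fails on side paths.

From $u$ the path reaches column $2h-j$ of the same row, which has kind $\bar\beta$. In a side path it ends in kind $\circ$, unless $j'=j$, in which case it ends in kind $\bar\beta$. It never ends in kind $\overline{1-\beta}$. So $\mathit{commit}$ holds at the root.
\end{proof}

\subsection{Existence of an Accepting Tree}

We first extract the rows. This part will be used again in Section~\ref{sec:second}.

\begin{lemma}\label{lem:extract}
Suppose that $\mathit{rows}$ holds everywhere in a model and $\mathit{start}$ holds in a cloud $H_0$. For each cloud satisfying $\first$ fix a path of $h+1$ steps from it, its \emph{opening}. Such a path exists by (R2). Then there are an accepting tree for $r^w$ and a map from its trunk to clouds such that:
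\begin{enumerate}
\item The root is mapped to $H_0$, and step edges are mapped to steps.
\item The preamble is mapped to clouds satisfying $\kappa_\circ$. A node of a row with the letter $\gamma$ is mapped to a cloud satisfying $\alpha_\gamma$.
\item Column $0$ of each row is mapped to a cloud satisfying $\first$, and the columns $0,\ldots,h+1$ are mapped to the opening of that cloud.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2), every opening extends to a path of $\ell-1$ steps. The formula $\mathit{start}$ provides the preamble, followed by a cloud satisfying $\first$. It also ensures that the extended opening of this cloud carries the letters of $r^w$.

Suppose that a row $r$ ending in kind $\go$ has been mapped to $C_0,\ldots,C_{\ell-1}$, and let $\nu\in\{0,1\}$. By (R4) there is a step from $C_{\ell-1}$ to a cloud $D_0\models\first\wedge\zeta_{z_\nu}$. Extend its opening to $D_0,\ldots,D_{\ell-1}$. Every $D_j$ contains a $t$-point, so by (R1) we can choose a letter $r'_j$ with $D_j\models\alpha_{r'_j}$. By (R3), $D_j\models\omega_{r_j}$. By (R5) and induction, $D_j\models\zeta_z$ for the state $z$ reached from $z_\nu$ after the first $j$ pairs of letters. By (R6) the last pair leads to an accepting state. Thus $r\vdash_\nu r'$, and we add $r'$ as a child.

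By the first assertion of Proposition~\ref{prop:rows}, $r'$ is a row of the same shape, and the binary tree built in this way has no infinite branch. So it is finite.
\end{proof}

\begin{proposition}\label{prop:sound}
If $\Phi_w$ has a left commutative model, then $w\in\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $\mathit{rows}$ and $\mathit{memory}$ hold everywhere. A cloud satisfying $\first$ satisfies $Ls$ by (R2). By (M2) and Lemma~\ref{lem:steps} we can choose its opening so that the cloud reached after $j$ steps satisfies $E^{h+1-j}\mk$. Apply Lemma~\ref{lem:extract}. By Proposition~\ref{prop:rows} it suffices to show that the resulting tree is consistent.

Suppose that $b_0\cdots b_{h-1}$ is both the key of a row with the clouds $C_0,\ldots,C_{\ell-1}$ and the query of a later row on the same branch with the clouds $D_0,\ldots,D_{\ell-1}$. Let $H_0,\ldots,H_{h-1}$ be the clouds of the preamble. By (M1) there is a point $y\in D_{h+1}$ satisfying $q\wedge\Diamond(t\wedge\mk)$. Left commutativity gives points $y_j\in H_j$ and $x_j\in C_j$ with
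\[ y_0\,R\cdots R\,y_{h-1}\,R\,x_0\,R\cdots R\,x_{h-1}\,R\,y. \]
All the $y_j$ and $x_j$ satisfy $\Diamond q$.

Fix $j<h$, and let $\beta$ be the bit with $y_j\models p_\beta$. By $\mathit{commit}$, the cloud $H_j$ satisfies $P_\beta^{h-j}\neg\kappa_{\overline{1-\beta}}$. It also satisfies $\kappa_\circ$. Hence:
\begin{quote}
$(*)$ If $y_j$ sees a point satisfying $t\vee q$, then no path of $h-1-j$ steps from the cloud of that point ends in a cloud satisfying $\kappa_{\overline{1-\beta}}$.
\end{quote}
Apply this to $y$ and the path $D_{h+1},\ldots,D_{2h-j}$. Since $D_{2h-j}\models\kappa_{\bar b_j}$, we obtain $\beta=b_j$.

We claim that $x_j\models p_1$ if $x_j$ has a $j$-pointer. Let $x_j$ see a $t$-point $x'$, and let $h-1-j$ steps lead from the cloud of $x'$ to a cloud $B\models\mk$. The point $y_j$ sees $x'$ too, so $B\models\kappa_{\bar b_j}$ by $(*)$. Suppose that $x_j\models p_0$. Since $C_j\models\kappa_{b_j}$, there is a $U_{b_j}$-edge from $C_j$ to the cloud of $x'$. This gives a path of $j+1+(h-1-j)=h$ edges for $U_{b_j}$ from $C_0$ to $B$, contrary to (M2). The claim follows.

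The point $x_{h-1}$ sees $y$ and therefore has an $(h-1)$-pointer. Suppose that $j>0$ and that $x_j$ has a $j$-pointer. Then $x_j\models p_1$. As $C_j\models E^{h+1-j}\mk$, the point $x_j$ sees a point satisfying $t\wedge E^{h-j}\mk$, and so does $x_{j-1}$. By (R1) and Lemma~\ref{lem:steps}, $x_{j-1}$ has a $(j-1)$-pointer. By induction $x_0$ has a $0$-pointer. Hence $x_0\models p_1$, which contradicts (M3).
\end{proof}

\section{A Second Reduction, Suitable for $\ssl$}\label{sec:second}

In the scheme above, $p$ changes its value many times along a thread. Our coding into cross axiom models will require all variables to satisfy the convexity condition. We therefore define a formula $\Psi_w$ without $p$, at the price of using $O(n)$ variables.

\subsection{Construction of the Formula}

We add shared variables $\pos_j$ for $j\le2h+1$ and $\rho_{j,\beta}$ for $j\le2h$ and $\beta\in\{0,1\}$. The former name the columns, and the latter record the bits of the current row. Put $\test:=\pos_{2h+1}$. We also add ordinary variables $X_{j,\beta}$ and $Y_{j,\beta}$ for $j<h$. Let $\mathit{memory}'$ be the conjunction of the formulas
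\begin{align}
&(\first\to\pos_0)\wedge(\pos_j\to N\pos_{j+1}), \tag{S1}\\
&\pos_j\wedge(\kappa_\beta\vee\kappa_{\bar\beta})\to\rho_{j,\beta}, \tag{S2}\\
&\rho_{j,\beta}\wedge(\kappa_0\vee\kappa_1\vee\kappa_\sharp\vee\mk)\to N\rho_{j,\beta}, \tag{S3}
\end{align}
for all $j\le2h$ and both $\beta$, and of the four formulas
\begin{align}
&\test\to L\textstyle\bigwedge_{j<h}\bigwedge_\beta(\rho_{2h-j,\beta}\to X_{j,\beta}), \tag{S4}\\
&\test\to\neg\textstyle\bigwedge_{j<h}\bigvee_\beta(\rho_{j,\beta}\wedge\Diamond X_{j,\beta}), \tag{S5}\\
&\test\to L\textstyle\bigwedge_{j<h}\bigwedge_\beta\bigl(\rho_{j,\beta}\to\Box(\test\to Y_{j,\beta})\bigr), \tag{S6}\\
&\test\to\neg\textstyle\bigwedge_{j<h}\bigvee_\beta(\rho_{2h-j,\beta}\wedge Y_{j,\beta}). \tag{S7}
\end{align}
Formulas (S4) and (S5) send queries backwards. Formulas (S6) and (S7) send keys forwards and are needed only for right commutative models. We define
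\[ \Psi_w:=\mathit{start}\wedge G(\mathit{rows}\wedge\mathit{memory}'). \]
This formula has $O(n)$ occurrences of variables and connectives. As in Subsection~\ref{sub:length}, it can be printed in logarithmic space.

\subsection{Correctness}

\begin{proposition}\label{prop:second}
\begin{enumerate}
\item If $w\in\Lambda$, then there is a convex scheme such that $\Psi_w$ holds at the root in every model carrying it.
\item If $\Psi_w$ has a left commutative or a right commutative model, then $w\in\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Use the tree $V$ and the threads $x_v$ of Proposition~\ref{prop:model}. They take care of $\mathit{start}$ and $\mathit{rows}$. Make $\pos_j$ true in column $j$. If column $j\le2h$ of a row has kind $\beta$ or $\bar\beta$, make $\rho_{j,\beta}$ true in the columns $j,\ldots,2h+1$ of that row. As before this is done at the points $(v,x_v)$. Then (S1)--(S3) hold.

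In place of the former threads $y_u$, take a thread $y_u$ for each node $u$ in column $2h+1$. Make $X_{j,\beta}$ true at $(u,y_u)$ if bit $j$ of the query of its row is $\beta$. Make $Y_{j,\beta}$ true at all $(v,y_u)$ with $v\ge u$ if bit $j$ of the key of its row is $\beta$. This scheme is convex.

The point $(u,y_u)$ is a witness for (S4) and, by (C3), for (S6). A point violating (S5) would have the form $(v,y_u)$ with $v\le u$, and the key of the row of $v$ would equal the query of the row of $u$. A point violating (S7) would have the form $(v,y_u)$ with $u\le v$, and the key of the row of $u$ would equal the query of the row of $v$. Strong consistency excludes both.

2. Apply Lemma~\ref{lem:extract} with arbitrary openings. Suppose that $b_0\cdots b_{h-1}$ is the key of a row and the query of a later row on the same branch. Let $C$ and $D$ be the clouds in column $2h+1$ of these rows. Then $C\leadsto D$. By (S1)--(S3), both satisfy $\test$, and $C\models\rho_{j,b_j}$ and $D\models\rho_{2h-j,b_j}$ for all $j<h$.

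In a left commutative model, the witness for (S4) in $D$ is seen by a point of $C$, which then violates (S5). In a right commutative model, the witness for (S6) in $C$ sees a point of $D$, which then violates (S7). So the tree is consistent, and $w\in\Lambda$.
\end{proof}

\section{Reduction to One Variable}\label{sec:one}

\subsection{The Reduction Functions}

We shall give each cloud a \emph{colour} in $\{0,1,2,3\}$, whose two binary digits are the values of formulas $\mathit{bit}_1$ and $\mathit{bit}_0$. Let $\mathit{colour}_i$ be the conjunction of these formulas or their negations that expresses colour $i$. A third formula $\mathit{orig}$ will recognize the original threads. These formulas have two versions.

For products, write $\Box^+\chi:=\chi\wedge\Box\chi$ and $\Diamond^+\chi:=\chi\vee\Diamond\chi$, and put $\tau:=\Diamond^+\Box^+p$ and $\tau':=\Diamond^+\Box^+\neg p$. We use
\begin{equation}\label{eq:prod}
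\mathit{bit}_0:=L(p\wedge\neg\tau'),\quad \mathit{bit}_1:=L(p\wedge\tau\wedge\tau'),\quad \mathit{orig}:=\neg\tau.
\end{equation}
For cross axiom models we use
\begin{equation}\label{eq:ssl}
\mathit{bit}_0:=L(\neg p\wedge\Box Lp),\quad \mathit{bit}_1:=L(p\wedge\Box L\neg p),\quad \mathit{orig}:=\Box\Diamond Kp.
\end{equation}
The two bits in \eqref{eq:ssl} are instances of the formula $L(A\wedge\Box LB)$ of \cite{HK2}.

Let $\varphi$ be $\Phi_w$ or $\Psi_w$, and let $k$ be the number of its variables other than $p$. Put $\lambda:=\lceil\log_2 2k\rceil$. In lexicographic order, assign to each such variable $A$ two \emph{code words} $c(A),c'(A)\in\{13,23\}^\lambda$, all $2k$ of them different. A code word is a sequence of $2\lambda$ nonzero colours that ends in $3$ and in which neighbouring colours differ. For sequences of colours define
\[ \langle\text{empty sequence}\rangle:=p,\qquad \langle i\,c\rangle:=\Diamond(\mathit{colour}_i\wedge\langle c\rangle). \]
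Let $\varphi^*$ result from $\varphi$ by replacing each variable $A\ne p$ by
\[ A^*:=\mathit{orig}\wedge\mathit{colour}_0\wedge\langle c(A)\rangle\wedge\neg\langle c'(A)\rangle. \]
With version \eqref{eq:prod} we define $f(w):=\Phi_w^*$ and $g'(w):=\Psi_w^*$. With version \eqref{eq:ssl} we define $g(w):=\Psi_w^*$.

\subsection{Correctness}

For a model $\mathcal M$ let $\mathcal M^*$ be the model on the same frame in which $p$ keeps its values and each $A$ gets the values of $A^*$. Then $\varphi^*$ holds at a point of $\mathcal M$ iff $\varphi$ holds at that point of $\mathcal M^*$.

\begin{lemma}\label{lem:code}
Let a convex scheme for $\varphi$ be given.
\begin{enumerate}
\item With version \eqref{eq:prod}, there is a finite product model $\mathcal M$ over a partial order such that $\mathcal M^*$ carries the scheme. The same holds with a strict partial order.
\item With version \eqref{eq:ssl}, if $p$ does not occur in $\varphi$, there is a finite cross axiom model $\mathcal M$ such that $\mathcal M^*$ carries the scheme.
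\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ and $T$ be the tree and the threads of the scheme. Give the nodes of $V$ the colour $0$. To each $v\in V$ attach, for each code word $c$, a \emph{code path} of $2\lambda$ new nodes with the colours of $c$. Call the enlarged tree $V^+$. A thread $x\in T$ \emph{uses}
\begin{itemize}
\item the path for $c(A)$ at $v$ if $A$ is true at $(v,x)$;
\item the path for $c'(A)$ at $v$ if $A$ is false at $(v,x)$ but true at $(v',x)$ for some $v'>v$ in $V$.
\end{itemize}
Let $e_0,e_1$ be two new threads.

\emph{The product model.} Add two incomparable elements $\top_0,\top_1$ above all of $V^+$. Take the product of this order, reflexive or strict, with $T\cup\{e_0,e_1\}$. On $V\times T$ the variable $p$ has the values given by the scheme, or is false if $p$ does not occur in $\varphi$. Outside $V\times T$ it is true exactly
\begin{itemize}
\item at $(v,x)$, for $x\in T$, if $v$ lies on a code path used by $x$;
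\item at $(v,e_i)$, for $v\in V^+$, if digit $i$ of the colour of $v$ is $1$;
\item at $(\top_0,e_0)$, $(\top_1,e_0)$ and $(\top_0,e_1)$.
\end{itemize}
Over $V^+$, the formula $\tau$ says that $p$ is true at some top point of the thread, and $\tau'$ says that $p$ is false at some top point. So $\neg\tau$, $\neg\tau'$ and $\tau\wedge\tau'$ single out the threads in $T$, the thread $e_0$ and the thread $e_1$, respectively. Hence the formulas \eqref{eq:prod} give each node of $V^+$ its intended colour, and over $V$ the formula $\mathit{orig}$ defines $V\times T$. In the top clouds $\mathit{bit}_1$ is false, so they do not have colour $3$.

\emph{The cross axiom model.} The cloud of $v\in V^+$ consists of
\begin{itemize}
\item the points $(v,x)$, for those $x\in T$ for which $v\in V$ or $v$ lies on a code path used by $x$;
\item the points $(v,e_0)$ and $(v,e_1)$;
\item a point $a_{v,i}$ for each $i\in\{0,1\}$ such that digit $i$ of the colour of $v$ is $1$.
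\end{itemize}
There are two further clouds $\{\top_0\}$ and $\{\top_1\}$. Every point sees itself. In addition, as far as these points exist, $(v,x)$ sees $(v',x)$ for $v\le v'$ and every thread $x$, and $(v,e_i)$ sees $a_{v',i}$ for $v\le v'$. Finally, $(v,e_0)$ sees $\top_0$, and $(v,x)$ sees $\top_1$ for $x\ne e_0$. The variable $p$ is false at the points $(v,e_0)$, $a_{v,0}$ and $\top_0$, and true at all others.

This relation is a partial order and preserves the value of $p$. If a point over $v$ sees a point over $v'$, then $v\le v'$, and every point over $v'$ is seen by a point over $v$. The top clouds are singletons. So we have a cross axiom model.

Every $\neg p$-point other than the $a_{v,0}$ sees $\top_0$, where $Lp$ fails. A point $a_{v,0}$ sees only itself and shares its cloud with $(v,e_1)$. So $\neg p\wedge\Box Lp$ holds exactly at the points $a_{v,0}$. Symmetrically, $p\wedge\Box L\neg p$ holds exactly at the points $a_{v,1}$. Hence the formulas \eqref{eq:ssl} give the intended colours, and the top clouds have colour $0$.

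The formula $\mathit{orig}$ holds on $V\times T$, since every successor of such a point sees $\top_1$. For $v\in V$ it fails at $(v,e_0)$, which sees $\top_0$. It also fails at $(v,e_1)$, which sees a point $a_{v',1}$ at the end of a code path.

\emph{The values of $A^*$.} In both constructions (C1)--(C3) are immediate. The formula $A^*$ is false outside $V\times T$: over $V$ because of $\mathit{orig}$, on the code paths because of $\mathit{colour}_0$, and in the top clouds because no cloud of colour $3$ is seen from them.

Let $(v,x)\in V\times T$, and let $c$ be a code word. A sequence of witnesses for $\langle c\rangle$ at $(v,x)$ ends in colour $3$, so it avoids the top clouds. Its colours are nonzero, so it stays within one code path. Neighbouring colours differ, so it visits all $2\lambda$ nodes of that path in order. Its last point lies on the thread $x$ and satisfies $p$, and such a point exists exactly if $x$ uses the path. Therefore $(v,x)\models\langle c\rangle$ iff $x$ uses the path for $c$ at some $v'\ge v$.

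If $A$ is true at $(v,x)$, then $\langle c(A)\rangle$ holds there, and $\langle c'(A)\rangle$ fails by convexity. If $A$ is false at $(v,x)$ and $\langle c(A)\rangle$ holds there, then $x$ uses the path for $c'(A)$ at $v$, so $\langle c'(A)\rangle$ holds. Thus $A^*$ agrees with $A$ on $V\times T$, which proves (C4).
\end{proof}

\subsection{Length of the Formulas and Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\Phi_w$ the number $k$ does not depend on $w$. So the formulas $A^*$ have constant length, and $|f(w)|=O(n)$.

For $\Psi_w$ we have $k=O(n)$, and each $A^*$ has length $O(\log n)$. So $g(w)$ and $g'(w)$ have length $O(n\log n)$. The code words have altogether $O(2^\lambda)=O(n)$ different suffixes. Each suffix, and each occurrence of a variable or connective in $\Psi_w$, contributes a bounded number of subformulas. This gives $O(n)$ different subformulas.

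The code words of a variable can be read off from its number in binary. So the substitutions can be carried out in logarithmic space.

The second assertion follows from Propositions~\ref{prop:model} and~\ref{prop:second} and Lemma~\ref{lem:code}. For the third, let $\mathcal M$ be a model of one of the three formulas with the commutativity property in question. Then $\mathcal M^*$ is a model of $\Phi_w$ or of $\Psi_w$ on the same frame. Proposition~\ref{prop:sound} or~\ref{prop:second} gives $w\in\Lambda$.
\end{proof}

The function $f$ and the upper bound of \cite{HK1} give Theorem~\ref{thm:prod}. The function $g$ gives Theorem~\ref{thm:ssl}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Polynomial padding reduces every language in $\EXPSPACE$ to a language in $\ESPACE$ in logarithmic space. With the two theorems and \cite{HK1}, this proves completeness.

By the space hierarchy theorem some $\Lambda\in\ESPACE$ cannot be decided in space $O(2^n)$. For its reductions there is a constant $c$ such that $|f(w)|\le cn$ and $|g(w)|/\log|g(w)|\le cn$ for all sufficiently long $w$. With $\varepsilon:=1/c$, an algorithm obeying one of the stated bounds would decide $\Lambda$ in space $O(2^n)$.
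\end{proof}

\end{document}
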